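\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EEE}{\mathcal E}
\newcommand{\KKK}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title[$K3$ surfaces and sextic double planes]
{The $K3$ surfaces that are sextic double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any characteristic, a $K3$ surface with a line bundle of degree $2$ is a sextic double plane unless its Picard lattice is one of $50$ explicit lattices, or at most one further lattice of rank $3$. In characteristic $\ne 2$, we also determine the genera $g\ge 2$ of the smooth curves on every $K3$ surface.
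\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface over an algebraically closed field, and let $S_X$ be its Picard lattice. We say that $X$ is a \emph{sextic double plane} if it has an effective line bundle $L$ with $L^2=2$ such that $|L|$ is free of fixed components. In characteristic $\ne 2$, this holds exactly when $X$ contains a smooth curve of genus $2$.

We write $U$ for the even unimodular lattice of signature $(1,1)$. For a lattice $W$, we write $W(m)$ for $W$ with its form multiplied by $m$, and we put $W^-:=W(-1)$. Root lattices are taken positive definite. The symbols $\langle 2k\rangle$, $[a,b,c]$ and $T$ stand for the lattices with Gram matrices
$$
\begin{bmatrix}2k\end{bmatrix},\qquad
\begin{bmatrix}2a&b\\ b&2c\end{bmatrix},\qquad
\begin{bmatrix}2&0&1\\0&2&1\\1&1&4\end{bmatrix}.
$$
Let $\KKK$ consist of $1$ and of Euler's idoneal numbers that are even and not divisible by $8$. This set contains
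$$
1,2,4,6,10,12,18,22,28,30,42,58,60,70,78,102,130,190,210,330,462
$$
and at most one other number. The generalized Riemann hypothesis implies that there is no other (see~\cite{Kani16}).

Our main result is the following classification.

\begin{maintheorem}
A $K3$ surface $X$ in arbitrary characteristic is a sextic double plane if and only if $S_X$ contains a vector of square $2$ and is not isomorphic to $U\oplus W^-$ for any lattice $W$ in Table~\ref{table:list}.
\end{maintheorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
rank of $S_X$ & \hfil $W$\\
\hline
$2$ & $0$\\
$3$ & $\langle 2k\rangle$ with $k\in\KKK$\\
$4$ & $[m,m,m]$ $(m=1,2,4,6,10)$,\quad $[m,0,m]$ $(m=1,2,6)$,\\
 & $[1,1,2]$, $[1,1,4]$, $[2,2,6]$, $[2,2,18]$, $[2,0,4]$, $[2,0,10]$, $[4,0,6]$\\
$5$ & $A_3$, \ $A_1\oplus A_2$, \ $T$, \ $A_3(2)$, \ $A_1(2)^{\oplus 3}$, \ $A_2(2)\oplus\langle 8\rangle$\\
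$6$ & $A_4$, \ $D_4$, \ $A_2\oplus A_2$, \ $D_4(2)$\\
$7$ & $D_5$\\
$8$ & $E_6$\\
$10$ & $E_8$\\
\hline
\end{tabular}
\medskip
\caption{The exceptional lattices}\label{table:list}
\end{table}

\begin{corollary}\label{cor:12}
Every $K3$ surface of Picard number $\ge 12$ is a sextic double plane.
\end{corollary}

Every even lattice of signature $(1,\rho-1)$ with $\rho\le 11$ is the Picard lattice of a complex $K3$ surface~\cite{Morrison}. Hence all the exceptions in the table occur, and the bound $12$ cannot be lowered.

The same method settles the corresponding question in every genus.

\begin{theorem}\label{thm:genus}
Let $X$ be a $K3$ surface in characteristic $\ne 2$, and let $g\ge 3$. There is a smooth irreducible curve of genus $g$ on $X$ if and only if $S_X$ contains a vector of square $2g-2$ and $(g,S_X)$ is not one of the following pairs $(g,U\oplus W^-)$:
\begin{enumerate}
\item $g-1$ is a prime and $W=0$;
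\item $g-1$ is a prime and $W=\langle 2k\rangle$, where $g-1\nmid k$ and $(g-1)k\in\KKK$;
\item $g=3$ and $W=[1,1,1]$, $[3,3,3]$, $[5,5,5]$, $[1,1,3]$ or $[1,1,9]$;
\item $g=4$ and $W=[2,0,2]$, or $g=6$ and $W=[2,2,2]$.
\end{enumerate}
\end{theorem}

Shimada~\cite{Shimada2, ShimadaOdd} proved Corollary~\ref{cor:12} for Picard number $22$. In odd characteristic, he did so by writing down a suitable vector in each supersingular Picard lattice. Knutsen~\cite{Knutsen} determined the degrees and genera of the smooth curves that lie on \emph{some} $K3$ surface of a given degree. Here the surface is fixed and arbitrary.

For products of two elliptic curves, the existence of curves of genus $2$ is a classical problem. It was treated by Hayashida and Nishi~\cite{HN}, by Ibukiyama, Katsura and Oort~\cite{IKO} in the supersingular case, and by Kani~\cite{Kani14, Kani16}. The rows of rank $3$ and $4$ in Table~\ref{table:list} are Kani's lists, and we quote his theorems for them. What we add is the classification in all higher ranks, and the reduction of every genus to genus $2$. Our tools are a variant of Kneser's neighbor construction and Siegel's formula. Mass formulas were applied to related problems in~\cite{Kani14} and~\cite{BSV}.

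The central open problem on supersingular $K3$ surfaces is Artin's conjecture that they are unirational. Zou~\cite{Zou} has recently proved it for Artin invariant $\le 9$. We did not succeed in settling the case of Artin invariant $10$, and the present results do not bear on it.

\section{Preliminaries}\label{sec:pre}

Throughout, $d$ is a positive integer and $W$ is a positive definite even lattice of rank $r\ge 0$. On a positive definite space we put $Q(w):=w^2/2$, and a \emph{root} is a lattice vector with $Q=1$. For a vector $h$ in an even lattice $S$ of signature $(1,n)$, we put
$$
\EEE(h):=\set{e\in S}{e^2=0,\ eh=1}.
$$

\begin{proposition}[\cite{SD, Nikulin91}; see also {\cite[\S2]{ShimadaOdd}} and {\cite[Chapter 2]{Huybrechts}}]\label{prop:SD}
Let $L$ be a nef line bundle on a $K3$ surface $X$ with $L^2>0$.
\par
{\rm (1)} If $L^2=2$, then $|L|$ is free of fixed components if and only if $\EEE([L])=\emptyset$.
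\par
{\rm (2)} If the characteristic is not $2$, then $|L|$ has a smooth irreducible member if and only if $\EEE([L])=\emptyset$.
\qed
\end{proposition}

\begin{proposition}[{\cite[Chapter 8]{Huybrechts}}]\label{prop:nef}
The orbit under $O(S_X)$ of any vector of positive square contains a nef class.
\qed
\end{proposition}

\begin{proposition}\label{prop:count}
Suppose that $h^2=2d$ and $\EEE(h)\ne\emptyset$. Then $S\cong U\oplus W^-$ for some $W$. The set $\EEE(h)$ has one element if $d>1$. It has two elements, with sum $h$, if $d=1$.
\end{proposition}

\begin{proof}
Let $e\in\EEE(h)$ and $e':=h-de$. Then $e'^2=0$ and $ee'=1$, so $e$ and $e'$ span an orthogonal summand $U$. Two isotropic vectors that have positive product with $h$ have non-negative product with each other, and this product is zero only if they are proportional. Any $e''\in\EEE(h)$ satisfies $d(ee'')+e'e''=1$. Hence either $e''=e$, or $d=1$ and $e''=e'$.
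\end{proof}

We call the pair $(W,d)$ \emph{exceptional} if $\EEE(h)\ne\emptyset$ for every $h\in U\oplus W^-$ with $h^2=2d$. The three propositions give the following.

\begin{proposition}\label{prop:lattice}
Consider the condition that $S_X$ contains a vector of square $2d$ and is not of the form $U\oplus W^-$ with $(W,d)$ exceptional. For $d=1$, it holds if and only if $X$ is a sextic double plane. In characteristic $\ne2$, it holds if and only if $X$ contains a smooth irreducible curve of genus $d+1$.
\qed
\end{proposition}

From now on $S=U\oplus W^-$. We write its vectors as triples $(a,b,w)$ with $a,b\in\Z$ and $w\in W$, so that
$$
(a,b,w)^2=2\bigl(ab-Q(w)\bigr).
$$
The vector $f:=(0,1,0)$ is isotropic, and its product with $(a,b,w)$ is $a$. We will use two conditions on $(W,d)$:
\begin{itemize}
\item[(A)] every $h\in S$ with $h^2=2d$ satisfies $hS=\Z$;
\item[(B)] every $h\in S$ with $h^2=2d$ and $hS=\Z$ satisfies $\EEE(h)\ne\emptyset$.
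\end{itemize}
The pair $(W,d)$ is exceptional if and only if both hold. If (A) fails for $d=1$, there is a vector $h=(2a,2b,w)$ of square $2$ with $hS=2\Z$, and then
\begin{equation}\label{eq:div}
wW\subset 2\Z\quad\text{and}\quad Q(w)\equiv 3\bmod 4 .
\end{equation}

\section{Reconstructing the Picard lattice}\label{sec:coset}

By a \emph{coset} we mean a translate $C=\gamma+K$ of a lattice $K$ of full rank in a positive definite rational space $V$. A finite adelic isometry $\phi=(\phi_p)$ of $V$ carries $C$ to the coset $\phi C$ whose $p$-adic closure is $\phi_p(C_p)$ for every prime $p$. The cosets $\phi C$ form the \emph{genus} of $C$. It consists of finitely many isometry classes.

Let $h\in S$ satisfy $h^2=2d$ and $hS=\Z$. We put
$$
C_h:=\set{x-h/(2d)}{x\in S,\ xh=1}.
$$
This is a coset of the positive definite lattice $(h^\perp)^-$. Its vectors with $Q=1/(4d)$ correspond bijectively to the elements of $\EEE(h)$.

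For $h_0:=(1,d,0)$, we denote $C_{h_0}$ by $C(W,d)$. With $t:=(-1,d,0)$ we have $f=(h_0+t)/(2d)$. Hence
$$
C(W,d)=\frac{t}{2d}+(\Z t\oplus W),\qquad Q(t)=d,
$$
and for $x\in\Z$ and $w\in W$ we have
\begin{equation}\label{eq:coset}
Q\Bigl(\frac{t}{2d}+xt+w\Bigr)=\frac1{4d}+dx^2+x+Q(w).
\end{equation}

\begin{proposition}\label{prop:genus}
Suppose that $r\ge1$. Up to isometry, the cosets $C_h$ are exactly the members of the genus of $C(W,d)$. In particular, {\rm (B)} holds if and only if $Q$ takes the value $1/(4d)$ on every member of this genus.
\end{proposition}

\begin{proof}
For $u\in W$, the map
$$
\tau_u(a,b,w):=(a,\ b+wu+aQ(u),\ w+au)
$$
is an isometry of $S$, where $wu$ is the product in $W$. The vectors $f$ and $\tau_u(1,0,0)=(1,Q(u),u)$ generate $S$, and they all lie in the $O(S)$-orbit of $f$.

Fix a prime $p$. Since $hS=\Z$, we can move $h$ by an isometry to a vector $(a,b,w)$ with $p\nmid a$. Over $\Z_p$ we rescale the basis of $U$ to make $a=1$, and then apply $\tau_{-w}$. The result is $h_0$. Thus $C_h$ is everywhere locally isometric to $C(W,d)$, and so it is isometric to a member of the genus.

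Conversely, let $C\subset V$ be a member of the genus. Let $S'\subset\Q h\oplus V^-$, where $h^2=2d$, be the group generated by $h/(2d)+C$. This construction commutes with completion at $p$, and for $C=C(W,d)$ it returns $(S,h_0)$. Hence $(S',h)$ is everywhere locally isometric to $(S,h_0)$, and the coset attached to it is $C$. The lattice $S$ is even and indefinite of rank $r+2\ge3$, and its discriminant group is generated by $r$ elements. Such a lattice is unique in its genus~\cite[Corollary 1.13.3]{Nikulin79}. Therefore $S'\cong S$.
\end{proof}

\section{Computational tools}\label{sec:tools}

The first tool gives necessary conditions.

\begin{proposition}\label{prop:test}
Suppose that $(W,d)$ is exceptional. Let $N\ge2$, and let $w\in W$ satisfy $Q(w)\equiv-d\bmod N$. Then there are an integer $a$ and a vector $v\in W$ such that
$$
1\le a\le N/d,\qquad v\equiv aw\bmod NW,\qquad Q(v)=a(N-da).
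$$
If $d=1$, we can take $a\le N/2$.
\end{proposition}

\begin{proof}
The vector $h:=(N,(Q(w)+d)/N,w)$ has square $2d$. Choose $e=(a,b,u)$ in $\EEE(h)$. Since $fh=N\ge2$, the vector $e$ is not a multiple of $f$, and so $a=ef\ge1$. We also have $N-da=(h-de)f\ge0$. The vector $ah-Ne$ has square $2a(da-N)$ and first coordinate $0$. Its last coordinate $v=aw-Nu$ therefore satisfies $Q(v)=a(N-da)$. If $d=1$, we may replace $e$ by $h-e$, which replaces $a$ by $N-a$.
\end{proof}

Taking $N=2,3,5$, we see that an exceptional pair $(W,1)$ has the following properties.
\begin{itemize}
\item[(T2)] If $Q(w)$ is odd, then $w$ is congruent modulo $2W$ to a root.
\item[(T3)] If $Q(w)\equiv2\bmod3$, then $w$ is congruent modulo $3W$ to a vector with $Q=2$.
\item[(T5)] If $Q(w)\equiv4\bmod5$, then $w$ or $2w$ is congruent modulo $5W$ to a vector with $Q\le6$.
\end{itemize}

The second tool is Siegel's formula for cosets.

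\begin{proposition}[\cite{vdB, Shimura}]\label{prop:siegel}
Let $K$ be a positive definite even lattice of rank $n\ge3$, let $\gamma$ lie in its dual, and let $m\in Q(\gamma)+\Z$ be positive. Give each isometry class in the genus of $\gamma+K$ the inverse of the order of its isometry group as weight. Then the weighted mean of the number of vectors with $Q=m$ is
$$
\frac{(2\pi)^{n/2}\,m^{n/2-1}}{\Gamma(n/2)\sqrt{\det K}}\;
\prod_p\,\lim_{\nu\to\infty}
\frac{\#\set{x\in K/p^\nu K}{Q(\gamma+x)\equiv m\bmod p^\nu}}{p^{\nu(n-1)}},
$$
where the primes are taken in increasing order.
\qed
\end{proposition}

For $r\ge2$, we put
\begin{gather*}
\delta_p:=p^{-r}\,\#\set{(x,w)\in\F_p\times W/pW}{x^2+x+Q(w)=0},\\
c_r:=\frac{\sqrt2\,(\pi/2)^{(r+1)/2}}{\Gamma((r+1)/2)},\qquad
P(W):=\frac{c_r}{\sqrt{\det W}}\prod_p\delta_p .
\end{gather*}

\begin{proposition}\label{prop:P}
Suppose that $r\ge2$. The pair $(W,1)$ satisfies {\rm (B)} if and only if $P(W)=1$.
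\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:siegel} to $C(W,1)$, with $n=r+1$, $\det K=2\det W$ and $m=1/4$. By~\eqref{eq:coset}, the congruence to be solved is $x^2+x+Q(w)\equiv0$.

This quadric is smooth modulo every $p$. Indeed, at a critical point of the polynomial we would have $p\ne2$, $x=-1/2$ and $Q(w)=0$, so its value would be $-1/4\ne0$. By Hensel's lemma, the local factor at $p$ is $\delta_p$. The weighted mean is therefore $2P(W)$. By Propositions~\ref{prop:count} and~\ref{prop:genus}, each of the numbers averaged is $0$ or $2$, and (B) says that all of them are $2$.
\end{proof}

Thus $P(W)$ is the weighted proportion of the cosets $C_h$ for which $\EEE(h)\ne\emptyset$.

We now evaluate the factors. We call a class in $W/2W$ \emph{odd} if $Q$ is odd on it. If there are $\omega$ odd classes, then
$$
\delta_2=2-2^{1-r}\omega .
$$
Let $p$ be odd. Write $Q\bmod p$ as $a_1x_1^2+\dots+a_sx_s^2$ with $\Delta:=a_1\cdots a_s\ne0$ and $0\le s\le r$. The usual count of the points on the quadric $(2x+1)^2+4Q(w)=1$ gives
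\begin{equation}\label{eq:delta}
\delta_p=1+(-1)^s\Bigl(\frac{(-1)^{j}\Delta}{p}\Bigr)p^{-j},
\qquad j:=\lceil s/2\rceil .
\end{equation}
If $p\nmid2\det W$, then $s=r$ and we may take $\Delta=2^{-r}\det W$. Put $l:=\lceil r/2\rceil$, and let $\chi$ be the character, possibly trivial, of the field $\Q(\sqrt{(-1)^l2^r\det W})$. We obtain
\begin{equation}\label{eq:Pi}
\Pi:=\prod_{p\,\nmid\,2\det W}\delta_p=
\begin{cases}
1/L^*(l,\chi)&\text{if $r$ is odd,}\\
L^*(l,\chi)/\zeta^*(2l)&\text{if $r$ is even,}
\end{cases}
\end{equation}
where the asterisk means that the Euler factors at the primes dividing $2\det W$ are omitted.

\section{Proof of Main Theorem}\label{sec:proof}

By Proposition~\ref{prop:lattice}, we must show that $(W,1)$ is exceptional if and only if $W$ is in Table~\ref{table:list}.

We first verify that the thirteen lattices $W$ of rank $r\ge3$ in the table are exceptional. Their local factors are listed in Table~\ref{table:densities}, where $\chi_D$ is the Kronecker character of discriminant $D$. The last column follows from~\eqref{eq:Pi}, the values of $\zeta$ at even integers, and
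\begin{gather*}
L(2,\chi_5)=\frac{4\pi^2}{25\sqrt5},\qquad
L(2,\chi_8)=\frac{\pi^2}{8\sqrt2},\qquad
L(2,\chi_{12})=\frac{\pi^2}{6\sqrt3},\\
L(2,\chi_{24})=\frac{\pi^2}{4\sqrt6},\qquad
L(3,\chi_{-3})=\frac{4\pi^3}{81\sqrt3},\qquad
L(3,\chi_{-8})=\frac{3\pi^3}{64\sqrt2}.
\end{gather*}
Since
$$
c_3=\frac{\sqrt2\,\pi^2}{4},\quad c_4=\frac{\pi^2}{3},\quad
c_5=\frac{\sqrt2\,\pi^3}{16},\quad c_6=\frac{\pi^3}{15},\quad c_8=\frac{\pi^4}{105},
$$
each row gives $P(W)=1$. Hence (B) holds.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$W$&$\det W$&$\omega$&$\delta_2$&$\delta_p$ for odd $p\mid\det W$&$\chi$&$\Pi$\\
\hline
$A_3$&$4$&$6$&$1/2$&&$\chi_8$&$8\sqrt2/\pi^2$\\
$A_1\oplus A_2$&$6$&$4$&$1$&$\delta_3=2/3$&$\chi_{12}$&$6\sqrt3/\pi^2$\\
$T$&$12$&$2$&$3/2$&$\delta_3=2/3$&$\chi_{24}$&$4\sqrt6/\pi^2$\\
$A_3(2)$&$32$&$0$&$2$&&$1$&$8/\pi^2$\\
$A_1(2)^{\oplus3}$&$64$&$0$&$2$&&$\chi_8$&$8\sqrt2/\pi^2$\\
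$A_2(2)\oplus\langle8\rangle$&$96$&$0$&$2$&$\delta_3=4/3$&$\chi_{12}$&$6\sqrt3/\pi^2$\\
\hline
$A_4$&$5$&$10$&$3/4$&$\delta_5=26/25$&$\chi_5$&$50\sqrt5/(13\pi^2)$\\
$D_4$&$4$&$12$&$1/2$&&$1$&$12/\pi^2$\\
$A_2\oplus A_2$&$9$&$6$&$5/4$&$\delta_3=2/3$&$1$&$54/(5\pi^2)$\\
$D_4(2)$&$64$&$0$&$2$&&$1$&$12/\pi^2$\\
\hline
$D_5$&$4$&$20$&$3/4$&&$\chi_{-8}$&$64\sqrt2/(3\pi^3)$\\
$E_6$&$3$&$36$&$7/8$&$\delta_3=26/27$&$\chi_{-3}$&$1620\sqrt3/(91\pi^3)$\\
$E_8$&$1$&$120$&$17/16$&&$1$&$1680/(17\pi^4)$\\
\hline
\end{tabular}
\medskip
\caption{The factors of $P(W)$}\label{table:densities}
\end{table}

Suppose that (A) fails for one of these lattices, and let $w$ be as in~\eqref{eq:div}. Adding $w$ exchanges the odd classes with the others, so $\delta_2=1$. This leaves only $W=A_1\oplus A_2$. But in this lattice, a vector with $wW\subset2\Z$ has $Q(w)\equiv0$ or $1\bmod4$. Hence (A) holds as well.

\medskip
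It remains to treat $r\le2$, and to show that there are no other exceptional pairs $(W,1)$ with $r\ge3$. We distinguish four cases.

\smallskip
{\bf Case I.} $r\le2$.

\smallskip
{\bf Case II.} $r\ge3$, and the odd classes span $W/2W$.

\smallskip
{\bf Case III.} $r\ge3$, and odd classes exist but do not span $W/2W$.

\smallskip
{\bf Case IV.} $r\ge3$, and there are no odd classes.

\smallskip
In Cases II--IV we assume that $(W,1)$ is exceptional.

\subsection{Case I}
The vectors of square $2$ in $U$ are $\pm(1,1)$, so $(0,1)$ is exceptional.

Let $r=1$ or $2$. There are complex elliptic curves $E$ and $E'$ such that $(W,Q)$ is $\Hom(E,E')$ with the degree form. For $W=\langle2k\rangle$, take two curves without complex multiplication related by a cyclic isogeny of degree $k$. For $W=[a,b,c]$, take $E=\C/(\Z+\Z a\tau)$ and $E'=\C/(\Z+\Z\tau)$, where $a\tau^2+b\tau+c=0$.

The N\'eron--Severi lattice of $E\times E'$ is $U\oplus W^-$. Up to sign, its vectors of square $2$ are the principal polarizations, and its primitive isotropic vectors are the classes of elliptic curves. A principal polarization $h$ is the class of a smooth curve unless it is a product polarization, that is, unless $\EEE(h)\ne\emptyset$. Hence $(W,1)$ is exceptional if and only if $E\times E'$ contains no smooth curve of genus $2$. The following result completes this case.

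\begin{proposition}[Kani~\cite{Kani16, Kani14}]
Let $E$ and $E'$ be isogenous complex elliptic curves, and let $W$ be the even lattice $\Hom(E,E')$ with $Q=\deg$. There is no smooth curve of genus $2$ on $E\times E'$ if and only if $W=\langle2k\rangle$ with $k\in\KKK$, or $W$ is one of the fifteen lattices $[a,b,c]$ in Table~\ref{table:list}.
\qed
\end{proposition}

\subsection{Case II}
Let $R\subset W$ be the sublattice generated by the roots. By (T2) we have $R+2W=W$. Thus $R$ has finite odd index, $R/2R=W/2W$, and every odd class of $R/2R$ contains a root.

A root has non-zero class in exactly one irreducible summand of $R$. The sum of three roots from different summands would violate (T2), so there are at most two summands.

Suppose that there are two. If one has rank $\ge3$, it has a non-zero class that is not odd, by the Chevalley--Warning theorem. Adding a root of the other summand, we violate (T2) again. Hence $R=A_1\oplus A_2$ or $A_2\oplus A_2$.

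Suppose that $R$ is irreducible. In the standard coordinates, $A_r$ for $r\ge5$ and $D_r$ for $r\ge6$ contain the vector
$$
(1,1,1,-1,-1,-1,0,\dots,0).
$$
It has $Q=3$ and six odd coordinates, whereas a root has two. In $E_7$, twice a minimal vector of the dual lattice has $Q=3$ and has even product with every vector, which no root has. These lattices therefore violate (T2), and $R$ is $A_3$, $A_4$, $D_4$, $D_5$, $E_6$ or $E_8$.

Among the eight lattices obtained, only $A_2\oplus A_2$ has a determinant divisible by an odd square $>1$. An even overlattice of it of index $3$ would be unimodular and definite of rank $4$, which is impossible. Hence $W=R$, and $W$ is in Table~\ref{table:list}.

\subsection{Case III}
There is a non-zero linear form $x_1$ on $W/2W$ that vanishes on the odd classes. Complete it to coordinates $(x_1,x')$, and write
$$
Q\equiv\epsilon x_1^2+x_1\mu(x')+Q_1(x')\bmod2
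$$
with $\mu$ linear and $Q_1$ quadratic. Since $Q$ is even wherever $x_1=1$, we have $\epsilon=0$ and $Q_1=\mu$ as functions. So $Q\equiv\mu\,(\mu+x_1)$, and $\mu\ne0$ because odd classes exist. Thus $Q\bmod 2$ is the product of two independent linear forms.

It follows that the odd classes form a single non-zero coset of the radical of the bilinear form modulo $2$. There are $2^{r-2}$ of them, and any two have even product. By (T2) they are represented by roots $\alpha_i$. These roots are not proportional to each other, so they are mutually orthogonal. Hence $2^{r-2}\le r$, and $r\le4$.

Suppose that $r=4$. The four odd classes add up to zero, so $\beta:=(\alpha_1+\dots+\alpha_4)/2$ lies in $W$. Then $Q(\beta)=1$ and $\beta\alpha_1=1$, which is a contradiction.

Suppose that $r=3$. The lattice $A_1\oplus A_1$ has no proper even overlattice, so $\alpha_1,\alpha_2$ extend to a basis $\alpha_1,\alpha_2,\beta$ of $W$. Neither $\alpha_i$ lies in the radical modulo $2$. Hence both products $\alpha_i\beta$ are odd, and we can arrange that they equal $1$. The number $c:=Q(\beta)$ is then even, and
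$$
4\,Q(x\alpha_1+y\alpha_2+z\beta)=(2x+z)^2+(2y+z)^2+(4c-2)z^2 .
$$
Every residue modulo $3$ is a sum of two squares, so there is a vector with $z=1$ and $Q\equiv2\bmod3$. By (T3), there is a vector with $z\ne0$ and $Q=2$. Therefore $4c-2\le8$, so that $c=2$ and $W=T$.

\subsection{Case IV}
Here $W=W'(2)$ for an even lattice $W'$. We put $Q':=Q/2$.

First we show that $Q'$ takes the value $1$ modulo $3$. Let $d_p$ be the $p$-part of $\det W$, and put $\varepsilon_p:=\delta_p/\sqrt{d_p}$, so that $P(W)=c_r\prod\varepsilon_p$. Since $c_{r+2}/c_r=\pi/(r+1)$ and $c_4<c_3$, we have $c_r\le c_3<3.5$. We have $d_2\ge16$, because $2^r\mid\det W$ and an even lattice of rank $3$ has even determinant. Hence $\varepsilon_2\le1/2$.

For odd $p$, we have $d_p\ge p^{r-s}$ in the notation of~\eqref{eq:delta}. This gives $\varepsilon_p\le1+p^{-2}$ if $s=r$, and $\varepsilon_p<1$ if $s<r$. If $Q'$ omits the value $1$ modulo $3$, then $s\le1$ at $p=3$, and so $\varepsilon_3\le4/9$. As $\prod_{p\ge5}(1+p^{-2})=54/(5\pi^2)<1.1$, we would get
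$$
P(W)<3.5\cdot\frac12\cdot\frac49\cdot1.1<1,
$$
contrary to Proposition~\ref{prop:P}.

Let $n>0$ be the number of classes in $W'/3W'$ with $Q'\equiv1$. If $s$ is the rank of $Q'\bmod3$, then
$$
n=3^{r-s}\bigl(3^{s-1}\pm3^{\lfloor(s-1)/2\rfloor}\bigr).
$$
In particular, $3\mid n$ and $n\ge2\cdot3^{r-2}$. By (T3), each of these classes contains a root of $W'$. Distinct roots lie in distinct classes, because their difference has $Q'\le4$. So $W'$ has exactly $n$ roots.

An even definite lattice of rank $r=3,4,5,6$ has at most $12,24,40,72$ roots respectively, and in any rank it has at most $r\max(2r,30)$. Hence $r\le4$.

If $r=4$, then $n\ge18$ and $3\mid n$, so the roots are of type $D_4$. If $r=3$, then $n=12$ or $6$, so they are of type $A_3$, $3A_1$ or $A_2$. None of these four root lattices has a proper even overlattice. Except for type $A_2$, we conclude that $W$ is $D_4(2)$, $A_3(2)$ or $A_1(2)^{\oplus3}$.

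In the remaining case, write $W'=A_2+\Z\beta$. No vector of $\beta+A_2$ has $Q'\equiv1\bmod3$, since none is congruent to a root. Let $\lambda\in A_2$ satisfy $Q'(\lambda)=3$, so that $\lambda/3$ generates the dual of $A_2$ modulo $A_2$. We have
$$
Q'(\beta+j\lambda)\equiv Q'(\beta)+j\,\beta\lambda\bmod3,
$$
where the product is taken in $W'$. Hence $3\mid\beta\lambda$, which means that the orthogonal projection of $\beta$ to $A_2\otimes\Q$ lies in $A_2$. We may therefore assume that $\beta\perp A_2$.

Put $c:=Q'(\beta)$. Neither $c$ nor $c+1$ is $1$ modulo $3$, so $c\equiv2\bmod3$. The form $Q'$ on $A_2$ takes every value modulo $5$, so $\beta+A_2$ contains a vector with $Q\equiv4\bmod5$. By (T5), some vector outside $A_2$ has $Q'\le3$. Thus $c=2$ and $W=A_2(2)\oplus\langle8\rangle$. This completes the proof of Main Theorem.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:12}]
Let $\rho\ge12$ be the Picard number. The lattices $U\oplus W^-$ in Main Theorem have rank $\le10$, so it suffices to find a vector of square $2$ in $S_X$. We claim that the Gram matrix of $S_X$ has rank $\ge2$ modulo every prime $\ell$.

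If the characteristic is $0$ or $X$ has finite height, then $S_X\otimes\Z_\ell$ is a primitive sublattice of $H^2(X,\Z_\ell(1))$, which is unimodular of rank $\le22$. When $\ell$ is the characteristic, this is flat cohomology; see~\cite[II, \S5 and \S7.2]{Illusie}. The rank modulo $\ell$ is then at least $2\rho-22\ge2$. If $X$ has infinite height in characteristic $p$, then $\rho=22$ by the Tate conjecture (see~\cite[Chapter 17]{Huybrechts} and~\cite{KMP}), and $\det S_X=-p^{2\sigma}$ with $\sigma\le10$~\cite{Artin}. The claim follows in this case too.

By the claim and Hensel's lemma, $S_X\otimes\Z_\ell$ has a vector of square $2$ for every $\ell$. An indefinite lattice of rank $\ge4$ represents every non-zero integer that it represents locally~\cite[Chapter 9, Theorem 1.5]{Cassels}. Hence $S_X$ has a vector of square $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:genus}}

We reduce the problem to the case $d=1$. We say that $Q$ is \emph{anisotropic modulo} a prime $d$ if $Q(w)\equiv0\bmod d$ implies $w\in dW$.

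\begin{proposition}\label{prop:scale}
Suppose that $r\ge1$ and that $d$ is a prime. Then $(W,d)$ satisfies {\rm (B)} if and only if $(W(d),1)$ does.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:genus}. Multiply the form on $C(W,d)$ by $d$, and put $t':=t/d$, so that $Q(t')=1$. The value to be represented becomes $1/4$, and the two cosets in question become
$$
C=\frac{t'}2+\bigl(\Z\,dt'\oplus W(d)\bigr)\;\subset\;
C'=\frac{t'}2+\bigl(\Z t'\oplus W(d)\bigr)=C(W(d),1).
$$
For every adelic isometry $\phi$ we have $\phi C\subset\phi C'$. So it is enough to prove that, if $v\in\phi C'$ and $Q(v)=1/4$, then $v$ or $-v$ lies in $\phi C$.

At a prime $p\ne d$ we have $C_p=C'_p=-C'_p$. At the prime $d$, write
$$
\phi_d^{-1}(v)=(x+1/2)\,t'+w,\qquad x\in\Z_d,\quad w\in W(d)\otimes\Z_d .
$$
Then $x^2+x\equiv0\bmod d$. If $x\equiv0$, then $v\in\phi C$. If $x\equiv-1$, then $-v\in\phi C$.
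\end{proof}

\begin{proposition}\label{prop:higher}
Let $d\ge2$. The pair $(W,d)$ is exceptional if and only if $d$ is a prime, $Q$ is anisotropic modulo $d$, and $(W(d),1)$ is exceptional.
\end{proposition}

\begin{proof}
A vector $(a,b)\in U$ with $ab=d$ has $\EEE\ne\emptyset$ exactly when $a$ or $b$ is $\pm1$. This settles the case $r=0$. Let $r\ge1$.

Suppose that $(W,d)$ is exceptional. Proposition~\ref{prop:test} shows that $Q(w)\equiv-d\bmod N$ has no solution when $2\le N<d$. Taking $w=0$, we see that $d$ is a prime. Taking $N=2$, we see that $Q$ is even if $d$ is odd. For $N=d$, the proposition gives $a=1$ and $v=0$, so $Q$ is anisotropic modulo $d$. The form $dQ$ takes only even values, and so $(W(d),1)$ satisfies (A) by~\eqref{eq:div}. It satisfies (B) by Proposition~\ref{prop:scale}.

Conversely, suppose that the three conditions hold. Then $(W,d)$ satisfies (B) by Proposition~\ref{prop:scale}. If (A) fails, there are a vector $h=(a,b,w)$ of square $2d$ and a prime $p$ with $hS\subset p\Z$. Then $p$ divides $2d$, $a$ and $b$, and we have $Q(w)=ab-d$.

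If $p=d$, anisotropy gives $w\in dW$, and hence $d^2\mid d$, which is absurd. If $p=2\ne d$, then $dQ(w)$ is odd. By (T2) the lattice $W(d)$ has a root, which is impossible because $d>1$.
\end{proof}

To finish, we pick out the lattices in Table~\ref{table:list} of the form $W(d)$ with $d$ prime and $Q$ anisotropic modulo $d$. Anisotropy forces $r\le2$ by the Chevalley--Warning theorem. The ranks $r=0$ and $r=1$ give the cases (1) and (2) of Theorem~\ref{thm:genus}. For $r=2$, the possible lattices $W(d)$ are
\begin{align*}
d=2:&\quad[2,2,2],\ [6,6,6],\ [10,10,10],\ [2,2,6],\ [2,2,18];\\
d=3:&\quad[6,0,6];\\
d=5:&\quad[10,10,10].
\end{align*}
These give the cases (3) and (4). Theorem~\ref{thm:genus} now follows from Proposition~\ref{prop:lattice}.
\qed

\end{document}
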